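\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Conic bundle structures on cyclotomic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_n$ be the cyclotomic torus attached to a cyclic extension of degree $n$ of a field $k$. Voskresenskii's conjecture predicts that $T_n$ is rational, and the first open case is $n=30$. We do not decide the conjecture, but we prove one of its consequences for $n=6p$, where $p\geqslant 5$ is a prime: over any field the torus $T_{6p}$ is birational to a conic bundle. The base becomes rational after multiplication by $\Pro^1$. For $T_{30}$ the base is rational, and we write down the equation of the bundle.
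\end{abstract}

\maketitle

\section{Introduction}

Let $L/k$ be a cyclic extension of degree $n$, and $\Gamma=\Gal(L/k)$. The \textit{cyclotomic torus} $T_n$ is the $k$-torus with character lattice $\Z[\zeta_n]$, on which a generator of $\Gamma$ acts as multiplication by a primitive $n$-th root of unity $\zeta_n$. Its dimension is $\varphi(n)$. This torus is stably rational, and Voskresenskii conjectured that it is rational (see \cite{Vo98}). Over finite fields the conjecture is also of interest in cryptography (see \cite{RS03}).

The main known result is the following.

\begin{theorem}[{\cite{Kl88}, see also \cite{FvG17}}]
\label{Klyachko}
If $n$ has at most two prime divisors, then $T_n$ is rational over $k$.
\end{theorem}

The smallest torus not covered by this theorem is $T_{30}$, of dimension $8$. A parametrisation of $T_{30}\times\Aff^2$ by $\Aff^{10}$ is given in \cite{DGP05}. For the rationality problem for tori of small dimension we refer to \cite{HY17}.

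A rational variety of positive dimension is birationally fibred in curves of genus $0$. For $T_n$ even this weaker property is not evident. The torus is simple, so no such fibration comes from a subtorus when $\varphi(n)>1$, and stable rationality only gives fibrations of $T_n\times\Aff^m$. We are not aware of such a fibration in the literature for any $n$ with three prime divisors.

Our purpose is to construct these fibrations for $n=6p$. From now on $p\geqslant5$ is a prime, unrelated to the characteristic of $k$, and $[L:k]=6p$. Let $A$, $B$ and $C$ be the subfields of $L$ of degrees $2$, $3$ and $p$ over $k$. We fix elements $\iota$, $\omega$ and $\tau$ of $\Gamma$ of orders $2$, $3$ and $p$.

\begin{theorem}
\label{main}
Over an arbitrary field $k$ one has the following.
\begin{enumerate}
\item The torus $T_{6p}$ is birational to a conic bundle $\Nm_{A/k}(u)=f$ over a variety $Y$, where $f\in k(Y)^*$.

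\item The variety $Y$ in $(1)$ can be chosen so that $Y\times\Pro^1$ is rational.

\item The torus $T_{30}$ is birational to a conic bundle over $\Aff^7$. More precisely, let $e$, $e'$ be a basis of the space of elements of trace zero in $B$. Then $T_{30}$ is birational to the variety
\begin{equation}
\label{equation30}
\Nm_{A/k}(u)=-\Tr_{B/k}(\rho^{-1})\cdot
\Nm_{C/k}\Bigl(\Tr_{BC/C}\bigl(\rho\,(e+ze')(e+\tau(z)e')\bigr)\Bigr),
\end{equation}
where $u\in A$, $z\in C$, $\rho\in B$ and $\Tr_{B/k}(\rho)=1$.

\item The conic bundle \eqref{equation30} has no rational section.
\end{enumerate}
\end{theorem}

In \eqref{equation30} the fields $A$, $B$ and $C$ are regarded as affine spaces over $k$. Multiplication of $u$ by elements of norm $1$ gives a generically free birational action of the one-dimensional torus $T_2$ on the simple torus $T_{6p}$. For $T_{30}$ the quotient by this action is rational.

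\begin{remark}
Theorem \ref{main} falls short of Voskresenskii's conjecture. We do not know whether $T_{30}$ is rational, and by part $(4)$ the generic fibre of \eqref{equation30} is not rational. We also do not know whether $Y$ is rational for $p\geqslant7$.
\end{remark}

The torus $T_{6p}$ is the quadratic twist of the rational torus $T_{3p}$ by the inversion $x\mapsto x^{-1}$. Its birational type does not change if the inversion is replaced by a birationally conjugate involution, and we find a conjugate which is easier to study. The paper is arranged as follows.

In Section $2$ we show that the inversion is conjugate to projective duality of plane $p$-gons. Up to a shift of indices this duality is the twist of $3\times p$ matrices studied in \cite{MS16}.

In Section $3$ we deduce that $T_{6p}$ is fibred in varieties of orthogonal triangles in a Hermitian plane. Then we show that these varieties are conic bundles.

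In Section $4$ we obtain equation \eqref{equation30}. The coordinates used there come from two classical facts: every pentagon is projectively self-dual (see \cite{FT09}), and a triangle is in perspective with its polar triangle (Chasles's theorem). The proof is direct and does not assume these facts.

\section{Inversion and duality of polygons}

In this section we pass from the inversion to projective duality. Throughout the paper the index $i$ runs over $\Z/3\Z$ and the index $j$ runs over $\Z/p\Z$.

\begin{definition}
Let $X$ be a geometrically integral $k$-variety with a birational action of $\Gamma$. The \textit{twist} of $X$ is a $k$-variety with function field $(L\otimes_k k(X))^{\Gamma}$, where $\Gamma$ acts on both factors.
\end{definition}

Equivariantly birational varieties have birational twists.

Let $\TT$ be the split torus of $3\times p$ matrices $(x_{ij})$ with nonzero entries, considered up to multiplication of rows and columns by scalars. Its dimension is $2p-2$. We denote the columns of a matrix $x$ by $x_j$. Define an action of $\Gamma$ on $k(\TT)$ by
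\begin{equation}
\label{action}
\iota(x_{ij})=x_{ij}^{-1},\qquad \omega(x_{ij})=x_{i+1,j},\qquad \tau(x_{ij})=x_{i,j+1}.
\end{equation}
We also use the \textit{reduced action}, in which $\iota$ and $\tau$ act in the same way and $\omega$ acts trivially.

\begin{lemma}
\label{lattice}
The twist of $\TT$ for the action \eqref{action} is $T_{6p}$. The twist for the reduced action is $T_{2p}\times T_{2p}$, where $T_{2p}$ is attached to $AC/k$.
\end{lemma}

\begin{proof}
The characters of $\TT$ are the integer matrices with zero row sums and zero column sums. They form the tensor product of the augmentation ideals of $\Z[\Z/3\Z]$ and $\Z[\Z/p\Z]$, that is, the lattice $\Z[\zeta_3]\otimes\Z[\zeta_p]=\Z[\zeta_{3p}]$. The generator $\iota\omega\tau$ acts as $-\zeta_3\zeta_p$, which is a primitive root of unity of order $6p$. For the reduced action we get two copies of $\Z[\zeta_p]$, on which $\iota\tau$ acts as $-\zeta_p$.
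\end{proof}

The columns of a matrix $a$ are the vertices of a $p$-gon in $\Pro^2$. Define the \textit{dual polygon} $b$ by
$$
b_j=a_{j-1}\times a_{j+1},
$$
where $\times$ is the cross product. Up to a scalar the vector $b_j$ is determined by the equations
\begin{equation}
\label{incidence}
a_{j-1}\cdot b_j=a_{j+1}\cdot b_j=0.
\end{equation}
If $a$ is replaced by $ga$ with $g\in\GL_3$, then $b$ is replaced by $\det(g)\,(g^{\mathsf T})^{-1}b$. For general $a$ all entries of $b$ are nonzero. Therefore $a\mapsto b$ defines a rational map $\delta\colon\TT\dashrightarrow\TT$, which commutes with $\omega$ and $\tau$.

Suppose that no three vertices of $a$ are collinear. Then the lines $b_{j-1}$ and $b_{j+1}$ are distinct and meet at $a_j$, so $b_{j-1}\times b_{j+1}$ is a nonzero multiple of $a_j$. Thus $\delta$ is a birational involution.

\begin{lemma}
\label{theta}
The map $\theta\colon\TT\dashrightarrow\TT$ given by $\theta(a)=a/\delta(a)$ is birational.
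\end{lemma}

\begin{proof}
Let $a$ be the generic polygon, $b$ be its dual, and $x_{ij}=a_{ij}/b_{ij}$. We recover the class of $a$ in $\TT$ as a rational function of the class of $x$.

The point of $\Pro^2$ given by $x_{j+1}$ depends only on $a_j$, $a_{j+1}$, $a_{j+2}$. The point given by $x_j$ varies when $a_{j-1}$ moves, since $b_j$ then runs over the lines through $a_{j+1}$. As $p\geqslant 5$, the columns $x_j$ and $x_{j+1}$ are not proportional.

Put $y_{ij}=b_{ij}b_{i,j+1}$. By \eqref{incidence} one has
$$
x_j\cdot y_j=a_j\cdot b_{j+1}=0,\qquad x_{j+1}\cdot y_j=a_{j+1}\cdot b_j=0.
$$
Hence $y_j$ is proportional to $x_j\times x_{j+1}$. Rescaling rows and columns of $x$ only rescales rows and columns of the matrix $(x_j\times x_{j+1})_j$. So the class of $y$ in $\TT$ is a rational function of the class of $x$.

The homomorphism $b\mapsto y$ acts on the character lattice of $\TT$ as $1+\zeta_p$. This element is a unit of $\Z[\zeta_p]$, so the homomorphism is an automorphism. Therefore the classes of $b$ and of $a=xb$ are rational functions of the class of $x$.
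\end{proof}

The outcome of this section is the following proposition.

\begin{proposition}
\label{duality}
Let $\iota$ act on $\TT$ by $\delta$, and let $\omega$ and $\tau$ act as in \eqref{action}. Then the twist of $\TT$ is birational to $T_{6p}$. If instead $\omega$ acts trivially, then the twist is birational to $T_{2p}\times T_{2p}$.
\end{proposition}

\begin{proof}
The map $\theta$ commutes with $\omega$ and $\tau$, and $\theta(\delta(a))=\delta(a)/a$ is inverse to $\theta(a)$ in the group $\TT$. It remains to apply Lemmas \ref{lattice} and \ref{theta}.
\end{proof}

In the rest of the paper $\iota$ acts on $\TT$ by $\delta$.

\section{The case of arbitrary $p$}

In this section we construct the conic bundle for every $p$. We begin with triangles in a Hermitian plane.

Let $F$ be an extension of $k$ such that $FA=F\otimes_kA$ is a field. Let $(V,h)$ be a nondegenerate Hermitian space of dimension $3$ over $FA$, and let $E$ be an \'etale cubic $F$-algebra. Over a splitting field of $E$ an element $t\in V\otimes_FE$ has three components $t_1$, $t_2$, $t_3$.

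\begin{definition}
The \textit{variety of orthogonal triangles} $\Phi(E)$ is the $F$-variety of vectors $t\in V\otimes_FE$, taken up to units of $FA\otimes_FE$, such that $t_1$, $t_2$, $t_3$ form an orthogonal basis.
\end{definition}

Over $\overline F$ the space $V\otimes_F\overline F$ is the sum of a three-dimensional space and its dual. The variety $\Phi(E)$ becomes the variety of ordered decompositions of the first summand into three lines, since orthogonality forces the second summand to carry the dual decomposition. In particular, $\Phi(E)$ is geometrically integral of dimension $6$.

\begin{lemma}
\label{split}
The variety $\Phi(F^3)$ is rational over $F$.
\end{lemma}

\begin{proof}
The first vertex is a general point of the Weil restriction of $\Pro(V)$. The second vertex is a general point of the Weil restriction of the projective line $\Pro(t_1^{\perp})$. The third vertex is determined by the first two. Weil restrictions of projective spaces are rational.
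\end{proof}

\begin{lemma}
\label{triangles}
Assume that there is $v\in V$ with $h(v,v)=1$. Then $\Phi(E)$ is birational to a conic bundle $\Nm_{FA/F}(u)=f$ over $\Aff^5_F$.
\end{lemma}

\begin{proof}
Let $W=v^{\perp}$, and let $\varepsilon$, $\varepsilon'$ be a basis of the space $E_0$ of elements of trace zero in $E$. For $w=\psi\otimes\varepsilon+\psi'\otimes\varepsilon'\in W\otimes_FE_0$ one has
$$
h(w_i,w_{i+1})-h(w_{i+1},w_i)=
(\varepsilon_i\varepsilon'_{i+1}-\varepsilon_{i+1}\varepsilon'_i)
\bigl(h(\psi,\psi')-h(\psi',\psi)\bigr).
$$
The first factor on the right is nonzero. So the left side vanishes, for one $i$ or for all $i$, exactly on the variety $Z\subset W\otimes_F E_0$ given by $h(\psi,\psi')=h(\psi',\psi)$. On $Z$ put
$$
r_i=-h(w_{i+1},w_{i+2}),\qquad N=r_1r_2r_3,\qquad Q=r_1r_2+r_2r_3+r_3r_1.
$$
The functions $N$ and $Q$ are defined over $F$. Let $Z_1\subset Z$ be given by $Q^2=N\ne0$.

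We claim that $Z_1$ is isomorphic to the dense open subset of $\Phi(E)$ where all $h(t_i,v)$ are invertible. On this subset there is a unique representative $t$ with $t_1+t_2+t_3=v$. Put
$$
s_i=h(t_i,t_i)=h(t_i,v),\qquad w_i=t_i-s_iv.
$$
Then $\sum s_i=1$, the vectors $w_i$ are orthogonal to $v$, their sum is zero, and $h(w_i,w_{i'})=-s_is_{i'}$ for $i\ne i'$. Thus $w\in Z$, $Q=s_1s_2s_3$ and $N=Q^2$.

Conversely, for $w\in Z_1$ put $s_i=Q/r_i$ and $t_i=w_i+s_iv$. The equation $Q^2=N$ gives $s_{i+1}s_{i+2}=r_i$ and $\sum s_i=1$. Therefore the vectors $t_i$ are pairwise orthogonal, their sum is $v$, and $h(t_i,t_i)=s_i\ne0$. The two constructions are mutually inverse, which proves the claim.

Fix a basis of $W$, and let $Z_0\subset Z$ be the locus where the first coordinate of $\psi$ is $1$. For fixed $\psi$ the equation of $Z$ is a nonzero $F$-linear condition on $\psi'$. Hence $Z_0$ is a vector bundle of rank $3$ over $\Aff^2_F$, and it is rational.

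At a point of $Z_1$ the vectors $\psi$ and $\psi'$ form a basis of $W$, and $Z_1$ is invariant under the unitary group of $W$. So the first coordinate $u$ of $\psi$ is invertible on a dense open subset of $Z_1$. There we can write $w=uw^0$ with $w^0\in Z_0$. Multiplication by $u$ multiplies each $r_i$ by $\Nm_{FA/F}(u)$, and the equation $Q^2=N$ becomes
$$
\Nm_{FA/F}(u)=N(w^0)/Q(w^0)^2.
$$
This is the required conic bundle over $Z_0$.
\end{proof}

Next we attach a Hermitian space to the generic polygon. Put $K=k(\TT)$. Let $a$ be a matrix over $K$ representing the generic point of $\TT$, and let $b$ be a matrix with nonzero columns satisfying \eqref{incidence}. We call the pair $(a,b)$ \textit{normalised} if neither of the determinants
$$
\det(a_{j-1},a_j,a_{j+1}),\qquad \det(b_{j-1},b_j,b_{j+1})
$$
depends on $j$. These determinants are nonzero, because $a$ and $\delta(a)$ are generic.

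\begin{lemma}
\label{normalised}
A normalised pair exists. It is unique up to the substitutions $(a,b)\mapsto(Da,\lambda D^{-1}b)$, where $D$ is a diagonal matrix and $\lambda$ is a scalar.
\end{lemma}

\begin{proof}
Multiplication of the columns by scalars $\lambda_j$ multiplies the $j$-th determinant by $\lambda_{j-1}\lambda_j\lambda_{j+1}$. This defines an automorphism of $\Gm^p/\Gm$, since $\zeta_p^{-1}+1+\zeta_p$ is a unit for $p\ne3$. So the columns of each matrix can be normalised, uniquely up to a common factor. The remaining freedom is to rescale the rows of $a$.
\end{proof}

Let $K_0\subset K$ be the field of projective invariants of the polygon $a$. It is generated by the coordinates of the vertices in the projective frame $a_1,\ldots,a_4$, and its transcendence degree is $2p-8$. The polygons $a$ and $b$ have the same field of projective invariants. Therefore $K_0$ is $\Gamma$-stable, and $\omega$ acts on it trivially. Put
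$$
\Omega=L\otimes_kK,\qquad R=L\otimes_kK_0,\qquad F=R^{\Gamma}.
$$
Then $R=F\otimes_kL$. The field $F$ is the same for both actions in Proposition \ref{duality}.

\begin{lemma}
\label{fibration}
There is a nondegenerate Hermitian space $(V,h)$ of dimension $3$ over $FA$ which represents $1$ and satisfies
$$
k(T_{6p})\cong F\bigl(\Phi(F\otimes_kB)\bigr),\qquad
k(T_{2p}\times T_{2p})\cong F\bigl(\Phi(F^3)\bigr).
$$
\end{lemma}

\begin{proof}
Choose a normalised pair $(a,b)$. The normalisation of columns commutes with $\GL_3$ and can be carried out over $K_0$. Hence, after multiplying $b$ by a scalar, we can write
$$
a=ga^0,\qquad b=(g^{\mathsf T})^{-1}b^0,
$$
where $g\in\GL_3(K)$ and the matrices $a^0$, $b^0$ have entries in $K_0$.

Consider the quadratic form
$$
\mu(c)=\sum_{j,j'}\tau^j(c)\,\tau^{j'}(c)\,(a_j\cdot b_{j'})
$$
on the $k$-space $C$. It is nonzero, since $a_j\cdot b_j\ne0$ and the linear forms $\tau^j$ are independent. A nonzero quadratic form cannot vanish at all basis vectors and at all their pairwise sums. So we can fix $c\in C$ with $\mu=\mu(c)\ne0$.

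Put $\gamma_{jj'}=(a_j\cdot b_{j'})/\mu\in R$. By Lemma \ref{normalised} these elements do not depend on the normalised pair. Up to the substitutions of that lemma, $\tau$ shifts the columns of the pair, $\omega$ shifts its rows, and $\iota$ interchanges $a$ and $b$. Consequently
$$
\tau(\gamma_{jj'})=\gamma_{j+1,j'+1},\qquad
\omega(\gamma_{jj'})=\gamma_{jj'},\qquad
\iota(\gamma_{jj'})=\gamma_{j'j}.
$$
It follows that the formula
$$
h(m,m')=\sum_{j,j'}\tau^j(m)\,\iota\tau^{j'}(m')\,\gamma_{jj'}
$$
defines a Hermitian form on the $p$-dimensional $FA$-space $R^{\omega}=FAC$. Its rank is the rank of $(\gamma_{jj'})$, which is $3$, and $h(c,c)=1$. Let $V$ be the quotient by the radical of $h$.

The map $m\mapsto(\tau^j(m))_j$ identifies $V\otimes_{FA}\Omega$ with the quotient of $\Omega^p$ by the linear relations between the vectors $a_j$. In these coordinates the elements $\tau$ and $\omega$, acting through the factor $\Omega$, send $(m_j)$ to $(\tau(m_{j-1}))$ and $(\omega(m_j))$ respectively. The form becomes
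\begin{equation}
\label{form}
h(m,m')=\frac1\mu\Bigl(\sum_jm_ja_j\Bigr)\cdot\Bigl(\sum_j\iota(m'_j)\,b_j\Bigr).
\end{equation}

Let $\ell_i\subset V\otimes_{FA}\Omega$ be the line of those $m$ for which $\sum m_ja_j$ lies on the $i$-th coordinate axis. This line does not depend on the normalised pair. For $m\in\ell_i$ the vector $\sum\iota(m_j)b_j$ also lies on the $i$-th axis. By \eqref{form} the lines $\ell_1$, $\ell_2$, $\ell_3$ are pairwise orthogonal.

If we identify $V\otimes_{FA}R$ with $R^3$ by $m\mapsto\sum m_ja_j^0$, then these lines are spanned by the columns of $g^{-1}$. They determine $g$, and hence $a$, up to rescaling of rows. Thus
\begin{equation}
\label{generate}
\Omega=R(\ell_1,\ell_2,\ell_3).
\end{equation}

For the first action in Proposition \ref{duality} one has $\tau\ell_i=\ell_i$ and $\omega\ell_i=\ell_{i+1}$. By Galois descent the three lines define a point of $\Phi(F\otimes_kB)$ over $\Omega^\Gamma$. Since $\Omega=\Omega^\Gamma\otimes_FR$, equality \eqref{generate} shows that the residue field of this point is the whole field $\Omega^\Gamma$. It has transcendence degree $6$ over $F$, so the point is the generic point. This gives the first isomorphism.

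For the second action each line $\ell_i$ is stable under $\tau$ and $\omega$. So the lines define a point of $\Phi(F^3)$, and the same argument gives the second isomorphism.
\end{proof}

These lemmas combine as follows.

\begin{proposition}
\label{general}
Let $Y$ be a $k$-variety whose function field is purely transcendental of degree $5$ over $F$. Then $T_{6p}$ is birational to a conic bundle $\Nm_{A/k}(u)=f$ over $Y$, and $Y\times\Pro^1$ is rational.
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas \ref{triangles} and \ref{fibration}. By Lemmas \ref{split} and \ref{fibration} the field $k(T_{2p}\times T_{2p})$ is purely transcendental of degree $6$ over $F$. So $Y\times\Pro^1$ is birational to $T_{2p}\times T_{2p}$, which is rational by Theorem \ref{Klyachko}.
\end{proof}

\section{The case $p=5$}

In this section $p=5$. We find coordinates on $\TT$ in which the duality interchanges two variables and fixes the others.

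Let $s=(s_1,s_2,s_3)$, where $s_i\ne0$ and $s_1+s_2+s_3=1$. Put
$$
\langle c,c'\rangle=\sum_is_ic_ic'_i,\qquad \one=(1,1,1),\qquad H_s=\one^{\perp}.
$$
Since $\langle\one,\one\rangle=1$, the form is nondegenerate on the plane $H_s$, and $\one\notin H_s$.

\begin{definition}
Let $\mathcal{Z}$ be the variety of collections $(s;\xi_1,\ldots,\xi_5,u,v)$, where $u$ and $v$ are nonzero scalars, $\xi_j\in H_s$ and
\begin{equation}
\label{pentagon}
\langle\xi_j,\xi_{j+1}\rangle=-uv\quad\text{for all } j.
\end{equation}
The collection $(\xi_1,\ldots,\xi_5,u,v)$ is taken up to a common scalar factor. The element $\omega$ shifts the index $i$, the element $\tau$ shifts the index $j$, and $\iota$ interchanges $u$ and $v$.
\end{definition}

Let $\mathcal{Y}$ be the variety of collections $(s;[c_1],\ldots,[c_5])$ with $[c_j]\in\Pro(H_s)$. It is geometrically integral of dimension $7$. Sending $\xi_j$ to $[\xi_j]$ gives a map $\mathcal{Z}\to\mathcal{Y}$. We write $\beta_j=\langle c_j,c_{j+1}\rangle$.

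\begin{lemma}
\label{fibre}
The image of $\mathcal{Z}\to\mathcal{Y}$ is the open set where all $\beta_j$ are nonzero. Over this set $\mathcal{Z}$ is given by
\begin{equation}
\label{uv}
\xi_j=\beta_{j+1}\beta_{j+3}\,c_j,\qquad uv=-\beta_1\beta_2\beta_3\beta_4\beta_5.
\end{equation}
In particular, $\mathcal{Z}$ is geometrically integral of dimension $8$.
\end{lemma}

\begin{proof}
Write $\xi_j=\lambda_jc_j$. By \eqref{pentagon} the product $\lambda_j\lambda_{j+1}\beta_j$ is nonzero and does not depend on $j$. Hence $\lambda_{j+2}/\lambda_j=\beta_j/\beta_{j+1}$. Since $2$ generates $\Z/5\Z$, this determines the $\lambda_j$ up to a common factor. The values $\lambda_j=\beta_{j+1}\beta_{j+3}$ give a solution, with $\lambda_j\lambda_{j+1}\beta_j=\beta_1\cdots\beta_5$.
\end{proof}

\begin{lemma}
\label{collinear}
At the generic point of $\mathcal{Z}$ no three of the points $\xi_j$ lie on an affine line in $H_s$.
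\end{lemma}

\begin{proof}
Any triple of indices has the form $\{j-1,j+1,j\}$ or $\{j-1,j+1,j+2\}$. The points $\xi_{j-1}$ and $\xi_{j+1}$ are distinct, and the line through them is $\langle\xi,\xi_j\rangle=-uv$. By \eqref{uv} this line contains $\xi_j$ or $\xi_{j+2}$ only if
$$
\beta_{j+1}^2\beta_{j+3}^2\,\langle c_j,c_j\rangle=\beta_1\cdots\beta_5
\qquad\text{or}\qquad
\beta_j\beta_{j+1}\beta_{j+3}^2\,\langle c_j,c_{j+2}\rangle=\beta_1\cdots\beta_5.
$$
Regard both sides as polynomials over $k(s)$ in the coordinates of $c_1,\ldots,c_5\in H_s$. The polynomial $\beta_{j+2}$ is a bilinear form of rank $2$, so it is irreducible. It divides the right sides and does not divide any factor of the left sides. Thus neither identity holds.
\end{proof}

\begin{lemma}
\label{Chasles}
The formula $a_{ij}=\xi_{ij}+u$ defines a $\Gamma$-equivariant birational map $\pi\colon\mathcal{Z}\dashrightarrow\TT$.
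\end{lemma}

\begin{proof}
We work at the generic point of $\mathcal{Z}$. Put $b_{ij}=s_i(\xi_{ij}+v)$. In the coordinates \eqref{uv} both $u$ and $v$ are transcendental over $k(\mathcal{Y})$, so all $a_{ij}$ and $b_{ij}$ are nonzero. By Lemma \ref{collinear} no three of the points $[a_j]\in\Pro^2$ are collinear. Moreover,
$$
a_{j\pm1}\cdot b_j=\langle\xi_{j\pm1}+u\one,\ \xi_j+v\one\rangle=\langle\xi_{j\pm1},\xi_j\rangle+uv=0.
$$
So $b$ is the polygon dual to $a$. Its class in $\TT$ is the class of $(\xi_{ij}+v)$, hence $\pi\circ\iota=\delta\circ\pi$. Clearly $\pi$ commutes with $\omega$ and $\tau$.

Let $K'\subset k(\mathcal{Z})$ be the subfield generated by the characters of $\TT$ evaluated at $a$. Since $\dim\mathcal{Z}=\dim\TT=8$, it is enough to prove that $K'=k(\mathcal{Z})$.

Choose a diagonal matrix $D$ such that the points $[Da_j]$ are defined over $K'$. Then the dual lines $[D^{-1}b_j]$ are also defined over $K'$. Put
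$$
\lambda=\frac vu-1,\qquad G=\diag(s)+\lambda\,ss^{\mathsf T},
$$
where $s$ is written as a column. One has $\lambda\ne0$ and $\det G=s_1s_2s_3\,v/u\ne0$. The equality $s\cdot a_j=u$ gives $Ga_j=b_j$. Thus $G'=D^{-1}GD^{-1}$ sends $[Da_j]$ to $[D^{-1}b_j]$. A projective transformation is determined by the image of a projective frame, so $G'$ is proportional to a matrix over $K'$.

The ratio
$$
\frac{G_{ii}\,G_{i+1,i+2}}{G_{i,i+1}\,G_{i,i+2}}=1+\frac1{\lambda s_i}
$$
does not change when $G$ is replaced by a scalar multiple of $G'$. Therefore $\lambda s_i\in K'$ for all $i$. Taking the sum we get $\lambda\in K'$, and then $s_i\in K'$.

So $G$ has entries in $K'$. Comparing the off-diagonal entries of $G$ and $G'$, we see that $D$ is proportional to a matrix over $K'$. Hence the points $[a_j]$ are defined over $K'$, and so are the vectors
$$
\frac{a_j}{s\cdot a_j}=\frac{\xi_j}{u}+\one.
$$
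The functions $s_i$, $v/u$ and $\xi_{ij}/u$ generate $k(\mathcal{Z})$, and all of them lie in $K'$.
\end{proof}

We can now compute the twist.

\begin{proposition}
\label{thirty}
The torus $T_{30}$ is birational to the conic bundle \eqref{equation30}. This conic bundle has no rational section.
\end{proposition}

\begin{proof}
By Proposition \ref{duality} and Lemma \ref{Chasles} the torus $T_{30}$ is birational to the twist of $\mathcal{Z}$. We introduce coordinates on $\mathcal{Y}$ over $L$. Let $(\rho_i)$ be the vector proportional to $(s_i^{-1})$ with $\sum\rho_i=1$, and put $t=\sum\rho_i^{-1}$. Then $s_i=(t\rho_i)^{-1}$.

The vectors with coordinates $e_i=\omega^i(e)$ and $e'_i=\omega^i(e')$ form a basis of the plane of triples with zero sum. So a general point $[c_j]\in\Pro(H_s)$ has a unique representative of the form
$$
c_{ij}=\rho_i(e_i+z_je'_i).
$$
For these representatives
$$
t\beta_j=\sum_i\rho_i(e_i+z_je'_i)(e_i+z_{j+1}e'_i).
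$$
Take $u$ and $v$ as in \eqref{uv}, and multiply each of them by $t^3$. Then $L\otimes_kk(\mathcal{Z})$ is generated over $L$ by $\rho_i$, $z_j$, $u$, $v$, with the relations $\sum\rho_i=1$ and
$$
uv=-t\prod_j\sum_i\rho_i(e_i+z_je'_i)(e_i+z_{j+1}e'_i).
$$
The element $\omega$ permutes the $\rho_i$ cyclically, $\tau$ permutes the $z_j$ cyclically, and $\iota$ interchanges $u$ and $v$. Each of these elements fixes the remaining generators. Therefore on the twist $(\rho_i)$, $(z_j)$ and $(u,v)$ are the conjugates of variables in $B$, $C$ and $A$, and we obtain \eqref{equation30}.

Let $f$ be the right side of \eqref{equation30}. The equation $\rho_1\rho_2+\rho_2\rho_3+\rho_3\rho_1=0$ defines a geometrically integral divisor on the base. The function $t$ has a simple zero along it. The other five factors of $f$ are nonzero linear forms in $\rho$, so they do not vanish along it. Thus $f$ has valuation $1$ at this divisor.

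The residue field of the divisor does not contain $A$. So the valuation is inert in the constant extension by $A$, and every norm from this extension has even valuation. Hence $f$ is not a norm, and the generic conic has no rational point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts $(1)$ and $(2)$ are Proposition \ref{general}. Parts $(3)$ and $(4)$ are Proposition \ref{thirty}.
\end{proof}

\end{document}
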